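\documentclass[12pt]{elsarticle}
\usepackage{amsmath, amsthm, amssymb, amsfonts, enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{frontmatter}

\title{The van der Holst--Pendavingh parameter, edge density, and the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parameter $\sigma$ of van der Holst and Pendavingh is the topological counterpart of the Colin de Verdi\`ere parameter $\mu$. We show that an $n$-vertex graph with $\sigma(G)\leq m\leq n$ has at most $mn-\binom{m+1}{2}$ edges and is generically $m$-stress free. The bound is sharp, and it extends Euler's bound for planar graphs to every dimension. We also show that $\sigma(G)+\sigma(\overline G)\geq n-2$. These are the exact statements proposed for $\mu$ by Nevo, by Tait, by McCarty, and by Kotlov, Lov\'asz, and Vempala. As an application, graphs with $\sigma(G)\leq m$ have chromatic number at most $(3m+1)/2$.
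\end{abstract}
\end{frontmatter}

\section{Introduction}
A graph $H$ is a {\em minor} of $G$ if it arises from $G$ by deleting vertices and edges and contracting edges. Every proper minor-closed class has linearly many edges \cite{Mader}, but the exact maximum is seldom known. For four classical classes it follows one pattern. Disjoint unions of paths, outerplanar graphs, planar graphs, and linklessly embeddable graphs on $n\geq 4$ vertices have at most $n-1$, $2n-3$, $3n-6$, and $4n-10$ edges. These are the first four values of
\[
mn-\binom{m+1}{2},
\]
which is the number of edges in the join of $K_{m-1}$ and a path on $n-m+1$ vertices.

Excluding a complete minor does not continue this pattern. Mader \cite{Mader2} proved the bound for graphs with no $K_{m+2}$ minor when $m\leq 5$, but for large $m$ the maximum has order $m\sqrt{\log m}\cdot n$ \cite{Kostochka, Thomason}. The Colin de Verdi\`ere parameter $\mu$ \cite{Colin} offers another way to continue it, because the four classes above are given by $\mu\leq 1,2,3,4$. Tait \cite{Tait} showed that for $m\geq 2$ and large $n$ the same join maximizes the spectral radius over graphs with $\mu(G)\leq m$, and asked whether it also maximizes the number of edges. This would follow from a conjecture of Nevo \cite{Nevo} that such graphs are generically $m$-stress free. McCarty \cite{McCarty} conjectured the edge bound and related it to the conjecture of Kotlov, Lov\'asz, and Vempala \cite{KLV} that $\mu(G)+\mu(\overline G)\geq n-2$.

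We prove all three statements, with their exact constants, for the parameter $\sigma$ of van der Holst and Pendavingh \cite{HP}. Informally, $\sigma(G)\leq m$ means that after all the holes of $G$ are filled with cells, the resulting complex has no van Kampen obstruction to lying in $\mathbb{R}^m$. Our results are as follows.

\begin{theorem}\label{edges}
Let $n\geq m\geq 1$ and let $G$ be an $n$-vertex graph with $\sigma(G)\leq m$. Then $G$ is generically $m$-stress free and
\[
e(G)\leq mn-\binom{m+1}{2}.
\]
The join of $K_{m-1}$ and a path on $n-m+1$ vertices attains this bound.
\end{theorem}

Theorem \ref{edges} is deduced from a local condition which forces $\sigma$ to be large.

\begin{theorem}\label{triangles}
Let $m\geq 1$. If $G$ has at least one edge and every edge of $G$ lies in at least $m$ triangles, then $\sigma(G)\geq m+1$.
\end{theorem}

\begin{theorem}\label{coloring}
Let $m\geq 1$. If $\sigma(G)\leq m$, then $\chi(G)\leq (3m+1)/2$.
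\end{theorem}

\begin{theorem}\label{complement}
Every $n$-vertex graph $G$ satisfies $\sigma(G)+\sigma(\overline G)\geq n-2$.
\end{theorem}

The parameter $\sigma$ shares the basic properties of $\mu$. It is minor-monotone, $\sigma(K_n)=n-1$, and adding a dominating vertex to a graph with an edge increases it by one \cite{HP}. Van der Holst and Pendavingh also proved:

\begin{enumerate}[(i)]
\item $\sigma(G)\leq 1$ if and only if $G$ is a subgraph of a path.
\item $\sigma(G)\leq 2$ if and only if $G$ is outerplanar.
\item $\sigma(G)\leq 3$ if and only if $G$ is planar.
\item $\sigma(G)\leq 4$ if and only if $G$ is linklessly embeddable.
\end{enumerate}

Kalu\v{z}a and Tancer \cite{KT} showed that $\mu(G)\leq\sigma(G)$ for every graph, and the inequality can be strict. So our theorems do not imply the corresponding statements for $\mu$, except on graphs where the two parameters agree. On the other hand, Theorem \ref{edges} and \cite{Tait} together show that for every $m\geq 2$ and large $n$, one graph maximizes both the number of edges and the spectral radius subject to $\sigma(G)\leq m$. This is the coincidence which breaks down for complete minors.

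Theorem \ref{triangles} and the stress-freeness in Theorem \ref{edges} were known for $m\leq 6$ through the work of Nevo \cite{Nevo} and of Albar and Gon\c{c}alves \cite{AG} on small complete minors. McCarty \cite{McCarty} proved the edge bound for $m\leq 7$. These results hold for $\mu$ as well. For general $m$, the best edge bound we know of in earlier work is $O(m\sqrt{\log m}\cdot n)$, obtained by excluding $K_{m+2}$. Hall's Delta Theorem \cite{Hall} gives the bound of Theorem \ref{edges} for the semidefinite parameter $\nu$, but $\nu$ is unbounded on planar graphs.

Hadwiger's conjecture and Colin de Verdi\`ere's conjecture that $\chi(G)\leq\mu(G)+1$ are disproved in recent preprints \cite{OAI1, OAI2}. A companion preprint \cite{OAI3} bounds $\chi(G)$ by an absolute constant times the order of a largest complete minor, and hence by a constant times $\sigma(G)+1$. Theorem \ref{coloring} gives the constant $3/2$, and its case $m=3$ is the five color theorem. We have not been able to reach the natural bound, which would contain the four color theorem.

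\begin{problem}
Is $\chi(G)\leq\sigma(G)+1$ for every graph $G$?
\end{problem}

Our method is to compute the homology of a space of pairs of disjoint connected subgraphs. The idea that graph connectivity makes such a space acyclic in low degrees goes back to Lov\'asz \cite{Lovasz}. The nested sets in Section \ref{structural section} are modeled on the lean tree-decompositions of Thomas \cite{Thomas}. Passing from triangles to edges and stresses by contraction is the method of Mader and Nevo. The proof of Theorem \ref{complement} is in the spirit of the constraint method of Blagojevi\'c, Frick, and Ziegler \cite{BFZ}.

\subsection{Notation, definitions, and outline}
Graphs are finite and simple, and $V$ is the vertex set of the graph under discussion. We write $N(v)$ and $N[v]$ for open and closed neighborhoods. For $C\subset V$, $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. The minimum degree of $G$ is $\delta(G)$, and $\lambda_1(G)$ is its spectral radius. A {\em connected set} is a nonempty set of vertices inducing a connected subgraph.

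A {\em separation} is a partition $(P,Z,Q)$ of $V$, with empty parts allowed, such that no edge joins $P$ to $Q$. Its {\em order} is $|Z|$. It {\em splits} a set $W$ if $W$ meets both $P$ and $Q$. We call $W$ {\em $d$-inseparable} if no separation of order at most $d$ splits it. A graph is {\em generically $m$-stress free} if, for generic points $p_v\in\mathbb{R}^m$, the only edge weighting $\omega$ with $\sum_{u\sim v}\omega_{uv}(p_u-p_v)=0$ for every $v$ is $\omega=0$.

A {\em closure} of $G$ is a CW complex $\mathcal{C}$ with $1$-skeleton $G$ such that the subcomplex $\mathcal{C}[U]$ induced by any connected set $U$ is contractible. Two cells are {\em nonadjacent} if they lie in disjoint subcomplexes. A map from $\mathcal{C}$ to $\mathbb{R}^k$ in general position is {\em even} if the images of any two nonadjacent cells whose dimensions add up to $k$ cross an even number of times. Then $\sigma(G)$ is the least $k$ such that every closure of $G$ has an even map to $\mathbb{R}^k$; see \cite{HP, KT}.

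All homology has coefficients in $\F$. A space is {\em $k$-acyclic} if it is nonempty and its reduced homology vanishes in degrees at most $k$. For a complex $X$ with a free involution, let $w\in H^1(X/\mathbb{Z}_2)$ be the class of the double cover. The {\em height} $h(X)$ is the largest $k$ with $w^k\neq 0$, and $h(\emptyset)=-1$. We use three standard facts (see \cite{Kozlov} for background).

\begin{enumerate}[H1]
\item If there is an equivariant map $X\to X'$, then $h(X)\leq h(X')$.
\item If $X$ is $(k-1)$-acyclic, then $h(X)\geq k$. Also $h(S^k)=k$.
\item If $X$ is the union of invariant open sets $X_1$ and $X_2$, then $h(X)\leq h(X_1)+h(X_2)+1$.
\end{enumerate}

Section \ref{structural section} finds a well-placed sequence of vertices in a graph with many triangles, and Section \ref{pairs section} contains the homological tools. Theorem \ref{triangles} is proved in Section \ref{triangle section}, Theorems \ref{edges} and \ref{coloring} in Section \ref{sigma section}, and Theorem \ref{complement} in Section \ref{complement section}.

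\section{Structural results for graphs with many triangles}\label{structural section}
In this section $G$ is a nonempty graph without isolated vertices in which every edge lies in at least $m\geq 1$ triangles. That is,
\begin{equation}\label{common}
|N[x]\cap N[y]|\geq m+2\quad\text{for every edge } xy.
\end{equation}
Such a graph may have very small cuts, and our aim is to find a part of it that these cuts cannot reach.

For $B\subset V$, let $\partial B$ be the set of vertices of $B$ with a neighbor outside $B$, and let $B^\circ=B\setminus\partial B$. Put $B_{-1}=V$. For $k=0,\ldots,m+1$, let $B_k$ be an inclusion-minimal subset of $B_{k-1}$ with
\[
B_k^\circ\neq\emptyset\quad\text{and}\quad|\partial B_k|\leq k.
\]
Such a set exists because $B_{k-1}$ satisfies both conditions. Note that $B_k^\circ\subset B_{k-1}^\circ$.

\begin{lemma}\label{nested}
For $0\leq k\leq m+1$ the following hold.
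\begin{enumerate}[(a)]
\item Every $w\in B_k$ has $|N[w]\cap B_k|\geq m+2$. In particular, $|B_k^\circ|\geq m+2-k$.
\item Every separation $(P,Z,Q)$ satisfies $|Z\setminus B_k|\geq\min\{|P\cap\partial B_k|,|Q\cap\partial B_k|\}$.
\item $B_k$ is $k$-inseparable.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=B_k$. The set $B^\circ\cup N(B^\circ)$ has nonempty interior and its boundary lies in $\partial B$, so it equals $B$ by minimality. Hence each $w\in B$ is on an edge which has an end in $B^\circ$. Applying \eqref{common} to this edge gives (a).

Next we show that (b) implies (c) for the same $k$. Suppose that $(P,Z,Q)$ has order at most $k$ and splits $B$. By (b) we may assume that $|P\cap\partial B|\leq|Z\setminus B|$. The boundary of $B'=B\setminus Q$ is contained in $(Z\cap B)\cup(P\cap\partial B)$, so $|\partial B'|\leq|Z|\leq k$. Applying (a) to a vertex of $P\cap B$ gives $|B'|\geq m+2>k$, so $B'$ has nonempty interior. This contradicts the minimality of $B$.

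We prove (b) by induction on $k$. It is trivial for $k=0$. Let $k\geq 1$, and suppose that
\[
|Z\setminus B|<\min\{|P\cap\partial B|,|Q\cap\partial B|\}.
\]
The set $Z_P=(Z\setminus B)\cup(\partial B\setminus Q)$ then has fewer than $|\partial B|$ vertices, so $|Z_P|\leq k-1$. It contains $N(P\setminus B)$, so it separates $P\setminus B$ from $B^\circ$. Since $B^\circ\subset B_{k-1}$ and $B_{k-1}$ is $(k-1)$-inseparable, $P\setminus B$ is disjoint from $B_{k-1}$.

Let $w\in P\cap\partial B$, and let $y$ be a neighbor of $w$ outside $B$. The set $N[w]\cap N[y]$ avoids $Q$ because $w\in P$, and it avoids $B^\circ$ because $y\notin B$. If $w\in B_{k-1}^\circ$, then it also avoids $P\setminus B$. It is then contained in $Z_P$, contrary to \eqref{common}. Therefore $P\cap\partial B\subset P\cap\partial B_{k-1}$, and the same holds for $Q$ by symmetry. As $Z\setminus B_{k-1}\subset Z\setminus B$, our separation violates (b) for $k-1$, a contradiction.
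\end{proof}

\begin{theorem}\label{sequence}
There are distinct vertices $v_1,\ldots,v_{m+1}$ with the following property. For $1\leq i\leq m$ and $S_i=\{v_1,\ldots,v_i\}$, the set $(N[v_i]\cup N[v_{i+1}])\setminus S_i$ is $(m+1-i)$-inseparable in $G-S_i$.
\end{theorem}

\begin{proof}
List the vertices so that each $B_k^\circ$ is an initial segment, and take the first $m+1$ of them. They lie in $B_0^\circ$ by Lemma \ref{nested}(a). Fix $i$, and let $j$ be the largest index with $v_{i+1}\in B_j^\circ$. Then $N[v_i]\cup N[v_{i+1}]\subset B_j$. So it is enough to show that no separation $(P,Z,Q)$ of $G$ with $S_i\subset Z$ and $|Z|\leq m+1$ splits $B_j$. If $j=m+1$, this is Lemma \ref{nested}(c).

Let $j\leq m$ and put $B=B_{j+1}$. By the choice of $j$ we have $B^\circ\subset S_i\subset Z$. By Lemma \ref{nested}(b) we may assume that $|Q\cap\partial B|\leq|Z\setminus B|$. Then
\[
|B\setminus P|=|Z\cap B|+|Q\cap\partial B|\leq|Z|\leq m+1.
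\]
A vertex $w\in Q\cap B$ would have $N[w]\cap B\subset B\setminus P$, contrary to Lemma \ref{nested}(a). So $Q\cap B=\emptyset$, and no edge joins $Q$ to $B^\circ$. Thus $(P\cup B^\circ,Z\setminus B^\circ,Q)$ is a separation of order at most $(m+1)-(m+1-j)=j$. Since $B_j$ is $j$-inseparable and contains $B^\circ$, it is disjoint from $Q$.
\end{proof}

\section{Structural results for pairs of connected sets}\label{pairs section}
In this section $G$ is arbitrary. Let $\cP(G)$ be the order complex of the poset of connected sets. Each point $p\in\cP(G)$ is a convex combination, with positive weights, of a chain of connected sets. Call the largest set in this chain the {\em top} of $p$. Let $Y(G)$ be the space of pairs $(p,q)\in\cP(G)\times\cP(G)$ with disjoint tops, with the involution which exchanges $p$ and $q$. Equivalently, $Y(G)$ is the order complex of the poset of ordered pairs of disjoint connected sets.

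Since $\cP(K_n)$ is a subdivided simplex, normalizing $p-q$ gives an equivariant homeomorphism $Y(K_n)\cong S^{n-2}$. The following lemma is the only place where the definition of $\sigma$ is used.

\begin{lemma}\label{height}
$\sigma(G)\geq h(Y(G))+1$.
\end{lemma}

\begin{proof}
Let $k=\sigma(G)$ and let $\mathcal{C}$ be a closure of $G$ with an even map to $\mathbb{R}^k$. Let $\mathcal{D}$ be its deleted product, the union of the products of nonadjacent cells. The crossing parities of a map to $\mathbb{R}^k$ in general position form the van Kampen cocycle, which represents $w^k$ on $\mathcal{D}/\mathbb{Z}_2$ \cite{Wu}. Hence $h(\mathcal{D})<k$.

Because $\mathcal{C}[U]$ is contractible for each connected set $U$, we can define a map $g:\cP(G)\to\mathcal{C}$, one simplex at a time, which sends each point with top $U$ into $\mathcal{C}[U]$. Then $g\times g$ maps $Y(G)$ equivariantly to $\mathcal{D}$, and H1 applies.
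\end{proof}

For computations we use a cubical model. Given $W\subset V$, a point of $\Omega(G,W)$ is a vector $\mathbf{x}\in[-1,1]^V$ together with a component $C$ of $G[\{v:\mathbf{x}_v=1\}]$ and a component $D$ of $G[\{v:\mathbf{x}_v=-1\}]$, both meeting $W$. More precisely, $\Omega(G,W)$ is the regular cell complex with one cell for each tuple $(A,B,C,D)$ in which $A$ and $B$ are disjoint and $C$ and $D$ are components of $G[A]$ and $G[B]$ meeting $W$. This cell is a copy of the cube $[-1,1]^{V\setminus(A\cup B)}$. Its faces are obtained by enlarging $A$ and $B$ and passing to the components which contain $C$ and $D$.

The complex is nonempty when $|W|\geq 2$. Exchanging $(A,C)$ with $(B,D)$ is a free involution. Sending a cell to $(C,D)$ is an order-reversing map of posets, so it gives an equivariant map $\Omega(G,W)\to Y(G)$. By Lemma \ref{height}, H1, and H2,
\begin{equation}\label{criterion}
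\text{if $\Omega(G,W)$ is $(m-1)$-acyclic, then $\sigma(G)\geq m+1$.}
\end{equation}

A {\em system} $\cF$ assigns an $\F$-vector space $\cF(A)$ to each $A\subset V$, with compatible linear maps $\cF(A)\to\cF(A')$ for $A\subset A'$. For two systems define the chain complex
\[
[\cF,\cG]=\bigoplus_{A\cap B=\emptyset}\cF(A)\otimes\cG(B).
\]
We call the vertices of $A$ red and those of $B$ blue. The degree of a summand is the number of uncolored vertices. The boundary map is the sum of the maps given by all ways of coloring one more vertex. Write $H_i(\cF,\cG)$ for the homology; it is symmetric in $\cF$ and $\cG$. The construction is exact in each argument. In particular, to show that $H_i(\cF,\cG)=0$ it suffices to show this for the successive quotients of filtrations of $\cF$ and $\cG$.

Let $\cM_W(A)$ have as a basis the components of $G[A]$ which meet $W$, each component being mapped to the one containing it. Then $[\cM_W,\cM_W]$ is the cellular chain complex of $\Omega(G,W)$. Let $\one$ be the constant system $\F$.

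Our calculations reduce to the following simple complexes. Give each element of a finite set $R$ a list of allowed colors, a subset of $\{\text{red},\text{blue}\}$. The {\em list complex} is spanned by the allowed partial colorings of $R$. Its degree is the number of uncolored elements, and its boundary colors one more element in all allowed ways.

\begin{lemma}\label{lists}
If some list has exactly one color, then the list complex is exact. Otherwise its homology lies in a single degree, equal to the number of empty lists.
\end{lemma}

\begin{proof}
The complex is the tensor product of the complexes of the individual elements. For a list of size $0$, $1$, or $2$, the homology of this factor is respectively $\F$ in degree $1$, zero, or $\F$ in degree $0$.
\end{proof}

For example, filter $[\cF,\one]$ by the red set $A$. When $A\neq V$, the corresponding quotient is $\cF(A)$ tensored with a list complex in which every list is $\{\text{blue}\}$. Therefore
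\begin{equation}\label{constant}
H_0(\cF,\one)=\cF(V)\quad\text{and}\quad H_i(\cF,\one)=0\text{ for } i>0.
\end{equation}

\begin{lemma}\label{suspension}
Let $v\in V$ and let $N\subset N(v)$ lie in one component of $G-v$. If $\Omega(G-v,N)$ is $k$-acyclic for some $k\geq-1$, then $\Omega(G,N\cup\{v\})$ is $(k+1)$-acyclic.
\end{lemma}

\begin{proof}
Let $\Omega^+$ and $\Omega^-$ be the subcomplexes on which $v$ is red and blue respectively. When $v$ is red, the only red component meeting $N\cup\{v\}$ is the one containing $v$. So the chain complex of $\Omega^+$ is $[\one,\cM_N]$, formed in $G-v$. By \eqref{constant}, $\Omega^+$ has the homology of a point, and so does $\Omega^-$.

The cells on which $v$ is uncolored are the products of the cells of $\Omega(G-v,N)$ with an interval. Thus $\Omega(G,N\cup\{v\})$ is the double mapping cylinder of maps from $\Omega(G-v,N)$ to $\Omega^+$ and $\Omega^-$. The Mayer--Vietoris sequence finishes the proof.
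\end{proof}

The next theorem is the main tool. It says that in low degrees the homology of $\Omega(G,W)$ is carried by any subset of $W$ which has large minimum degree.

\begin{theorem}\label{location}
Let $d\geq 1$ and $\emptyset\neq N\subset W\subset V$. Assume that $\delta(G[N])\geq d$ and that $W$ is $d$-inseparable. Then the inclusion $\Omega(G,N)\subset\Omega(G,W)$ induces an isomorphism on $H_i$ for all $i\leq d-2$.
\end{theorem}

\begin{proof}
Let $\cN=\cM_W/\cM_N$. A basis of $\cN(A)$ is given by the components of $G[A]$ which meet $W$ and avoid $N$. The inclusions
\[
[\cM_N,\cM_N]\subset[\cM_W,\cM_N]\subset[\cM_W,\cM_W]
\]
have quotients $[\cN,\cM_N]$ and $[\cM_W,\cN]$. So it suffices to prove that, for $U\in\{N,W\}$,
\begin{equation}\label{goal}
H_i(\cN,\cM_U)=0\quad\text{for } i\leq d-1.
\end{equation}

Summing coefficients gives a map $\cM_U\to\one$. Let $\cT$, $\cI$, and $\cQ$ be its kernel, image, and cokernel. Thus $\cQ(B)=\F$ if $B\cap U=\emptyset$, and $\cQ(B)=0$ otherwise. Since $W$ lies in one component of $G$, we have $\cN(V)=0$. So $[\cN,\one]$ is exact by \eqref{constant}, and $H_i(\cN,\cI)\cong H_{i+1}(\cN,\cQ)$. Therefore \eqref{goal} follows from the two claims below.

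In both claims we filter $\cN$ by the size of the component. The quotients are direct sums of systems $\cN_C$, where $C$ is a connected set which meets $W$ and avoids $N$. Here $\cN_C(A)=\F$ if $C$ is a component of $G[A]$, and $\cN_C(A)=0$ otherwise. Its maps are the identity whenever both spaces are nonzero. It is enough to prove the claims with $\cN_C$ in place of $\cN$.

\begin{claim}
$H_i(\cN_C,\cQ)=0$ for $i\leq d$.
\end{claim}
This is the list complex on $V\setminus C$ in which $w$ may be red exactly when $w\notin N(C)$, and may be blue exactly when $w\notin U$. No vertex of $N$ may be blue. So if the complex is not exact, every vertex of $N$ has an empty list. Since $|N|\geq d+1$, Lemma \ref{lists} proves the claim.

\begin{claim}
$H_i(\cN_C,\cT)=0$ for $i\leq d-1$.
\end{claim}
Order $U$ so that the vertices of $N$ come first. For a set $D$ meeting $U$, let $a(D)$ be the first vertex of $D\cap U$. If $B$ meets $U$, let $D_0$ be the component of $G[B]$ containing $a(B)$. Then $\cT(B)$ has the basis $\tau_D=D+D_0$, where $D$ runs over the other components meeting $U$. We also put $\tau_{D_0}=0$.

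When $B$ is enlarged, $\tau_D$ is mapped to $\tau_{D'}+\tau_{D_0'}$, where $D'\supset D$ and $D_0'\supset D_0$ are the new components. Note that $a(D_0')$ strictly precedes $a(D)$. Order the connected sets meeting $U$ linearly, so that a set comes later if its vertex $a(\cdot)$ is earlier, or if that vertex is the same and the set is larger. Then $\tau_D$ is mapped to a combination of itself and later terms. So we obtain a filtration of $\cT$ with one quotient $\cT_D$ for each $D$. Here $\cT_D(B)=\F$ if $D$ is a component of $G[B]$ and $B$ contains a vertex of $U$ preceding $a(D)$, and $\cT_D(B)=0$ otherwise. Again the maps are the identity whenever both spaces are nonzero.

It remains to consider $[\cN_C,\cT_D]$, where we may assume that $C\cap D=\emptyset$. Put
\[
R=V\setminus(C\cup D),\qquad E=\{w\in R\cap U: w\text{ precedes } a(D),\ w\notin N(D)\}.
\]
Let $\cL$ be the list complex on $R$ in which $w$ may be red exactly when $w\notin N(C)$, and may be blue exactly when $w\notin N(D)$. Then $[\cN_C,\cT_D]$ is the subcomplex of $\cL$ in which some vertex of $E$ is blue. We may assume that $E\neq\emptyset$. The quotient $\cL'$ is the list complex obtained by removing blue from the lists of the vertices in $E$. By the long exact sequence, it suffices to show that $\cL$ and $\cL'$ have no homology in degrees at most $d$.

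Let $Z=N(C\cup D)$ and $\Phi=R\setminus Z$, so that $(C\cup D,Z,\Phi)$ is a separation. In both complexes, the lists on $Z$ have at most one color and the lists on $\Phi$ contain red. By Lemma \ref{lists}, if either complex is not exact, then its empty lists are exactly those on $Z$, and its homology lies in degree $|Z|$. We must show that $|Z|\geq d+1$ in this event. If $\Phi$ meets $W$, this holds because $C$ meets $W$ and $W$ is $d$-inseparable. So assume that $\Phi\cap W=\emptyset$. Then $E\subset Z$ and $N\subset Z\cup D$.

In $\cL$ the lists on $E$ contain blue, so $\cL$ is exact and only $\cL'$ is left to consider. If $N\cap D=\emptyset$, then $|Z|\geq|N|\geq d+1$. Otherwise $a(D)\in N$, and so $E\subset N$ by our choice of order. Take $w\in E$. It has at least $d$ neighbors in $N$, and none of them is in $D$. These neighbors and $w$ itself lie in $Z$. Hence $|Z|\geq d+1$, which proves the claim and the theorem.
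\end{proof}

\section{Graphs with every edge in $m$ triangles}\label{triangle section}
Here we prove Theorem \ref{triangles}. The plan is as follows.
\begin{enumerate}
\item Delete the vertices supplied by Theorem \ref{sequence}, and then restore them in reverse order.
\item Before restoring a vertex, use Theorem \ref{location} to move the homology into its neighborhood. The triangles provide the required minimum degree.
\item Restore the vertex, gaining one degree of acyclicity by Lemma \ref{suspension}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{triangles}]
We may delete any isolated vertices. Take $v_1,\ldots,v_{m+1}$ and $S_i$ as in Theorem \ref{sequence}, and put $S_0=\emptyset$. With neighborhoods taken in $G$, let
\[
G_i=G-S_i\quad\text{and}\quad N_i=N[v_{i+1}]\setminus S_i\qquad(0\leq i\leq m).
\]
We show by downward induction on $i$ that $\Omega(G_i,N_i)$ is $(m-i-1)$-acyclic. For $i=m$ this says that it is nonempty, which holds because $|N_m|\geq(m+2)-m=2$.

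Assume the statement for some $i\geq 1$. Put $d=m+1-i$ and $N_i'=N(v_i)\setminus S_i$. Every open neighborhood in $G$ induces a graph of minimum degree at least $m$, and every closed neighborhood induces one of minimum degree at least $m+1$. The set $N_i'$ is obtained from $N(v_i)$ by deleting at most $i-1$ vertices, and $N_i$ from $N[v_{i+1}]$ by deleting at most $i$. Therefore both sets have at least two vertices, and
\[
\delta(G_i[N_i'])\geq d,\qquad\delta(G_i[N_i])\geq d.
\]
By Theorem \ref{sequence}, $W=N_i\cup N_i'$ is $d$-inseparable in $G_i$. Two applications of Theorem \ref{location} give
\[
H_j(\Omega(G_i,N_i'))\cong H_j(\Omega(G_i,W))\cong H_j(\Omega(G_i,N_i))\qquad(j\leq d-2).
\]
As $d-2=m-i-1$, the induction hypothesis shows that $\Omega(G_i,N_i')$ is $(m-i-1)$-acyclic. The set $N_i'$ lies in one component of $G_i$, and $N_{i-1}=N_i'\cup\{v_i\}$. So Lemma \ref{suspension} shows that $\Omega(G_{i-1},N_{i-1})$ is $(m-i)$-acyclic, completing the induction.

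For $i=0$ we find that $\Omega(G,N[v_1])$ is $(m-1)$-acyclic, and \eqref{criterion} gives $\sigma(G)\geq m+1$.
\end{proof}

\section{Graphs with $\sigma(G)\leq m$}\label{sigma section}
We will use Whiteley's vertex splitting theorem \cite{Whiteley} in the form given by Nevo \cite{Nevo}.

\begin{theorem}\label{splitting}
Suppose that the edge $uv$ lies in at most $m-1$ triangles of $G$. If the simple graph $G/uv$ is generically $m$-stress free, then so is $G$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{edges}]
If $G$ has an edge, then by Theorem \ref{triangles} it has an edge $uv$ in at most $m-1$ triangles, and $\sigma(G/uv)\leq m$ by minor-monotonicity. Graphs without edges are stress free, so Theorem \ref{splitting} and induction show that $G$ is generically $m$-stress free.

The edge bound is clear if $n=m$ or if $G$ has no edges. Otherwise, contracting $uv$ removes one vertex and at most $m$ edges, and the bound follows by induction on $n$. Finally, a path has $\sigma\leq 1$, so its join with $K_{m-1}$ has $\sigma\leq m$. This join has
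\[
\binom{m-1}{2}+(m-1)(n-m+1)+(n-m)=mn-\binom{m+1}{2}
\]
edges.
\end{proof}

For the coloring theorem we combine the edge bound with Kempe's argument. Kempe chains for different pairs of colors may intersect, which is an obstacle to building a complete minor from them. It is no obstacle to bounding $\sigma$.

\begin{lemma}\label{kempe}
Let $v$ be a vertex of $G$ with $\chi(G)=k$ and $\chi(G-v)=k-1$. Then $\sigma(G)\geq 2(k-1)-|N(v)|$.
\end{lemma}

\begin{proof}
Color $G-v$ with $k-1$ colors. Every color appears on $N(v)$, so the number $u$ of colors which appear exactly once there is at least $2(k-1)-|N(v)|$. We may assume that $u\geq 1$. Call these colors $1,\ldots,u$, and let $t_i$ be the neighbor of $v$ with color $i$.

For distinct $i,j\leq u$, the vertices $t_i$ and $t_j$ lie in the same component of the subgraph with colors $i$ and $j$. Otherwise we could exchange the two colors on the component of $t_i$ and then give $v$ the color $i$. So for each nonempty $I\subset\{1,\ldots,u\}$, the subgraph with colors in $I$ has a component $A_I$ containing all $t_i$ with $i\in I$. Put $A_{I\cup\{0\}}=A_I\cup\{v\}$ and $A_{\{0\}}=\{v\}$.

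The map $I\mapsto A_I$ takes nonempty subsets of $\{0,\ldots,u\}$ to connected sets, and it preserves inclusion and disjointness. It therefore induces an equivariant map $S^{u-1}\cong Y(K_{u+1})\to Y(G)$. By Lemma \ref{height}, $\sigma(G)\geq u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coloring}]
Let $k=\chi(G)$. Passing to an induced subgraph, we may assume that deleting any vertex lowers the chromatic number. By Theorem \ref{edges} (or trivially, if $n<m$), $G$ has a vertex of degree at most $2m-1$. Lemma \ref{kempe} gives $m\geq 2(k-1)-(2m-1)$, that is, $k\leq(3m+1)/2$.
\end{proof}

Theorem \ref{edges} also bounds the spectral radius for every $n$, with no threshold. The resulting bound is the one Hong \cite{Hong} proved for graphs of tree-width at most $m$. Deductions of this kind from hereditary edge bounds appear in \cite{Guiduli}.

\begin{corollary}
If $G$ has $n\geq m\geq 1$ vertices and $\sigma(G)\leq m$, then
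\[
\lambda_1(G)\leq\frac{m-1+\sqrt{(m-1)^2+4m(n-m)}}{2}.
\]
\end{corollary}

\begin{proof}
Let $\mathbf{x}$ be a nonnegative unit eigenvector for $\lambda_1(G)$, and label the vertices so that $\mathbf{x}_1\geq\cdots\geq\mathbf{x}_n$. Let $H$ consist of all pairs $i<j$ with $i\leq m$. The right-hand side is $\lambda_1(H)$.

Fix $t>0$ and call a pair $ij$ heavy if $\mathbf{x}_i\mathbf{x}_j>t$. For each $j$, the indices $i<j$ with $ij$ heavy form an initial segment, say of length $a_j$. Let $r$ be the largest index with $a_r\geq m$, or $0$ if there is none. Every edge of $H$ inside $\{1,\ldots,r\}$ is heavy, and by Theorem \ref{edges} the graph $G$ has no more edges there than $H$ does. Every heavy pair $i<j$ with $j>r$ is an edge of $H$. So $G$ has at most as many heavy edges as $H$. Integrating over $t$ gives
\[
\lambda_1(G)=2\sum_{ij\in E(G)}\mathbf{x}_i\mathbf{x}_j\leq 2\sum_{ij\in E(H)}\mathbf{x}_i\mathbf{x}_j\leq\lambda_1(H).\qedhere
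\]
\end{proof}

\section{Graphs and their complements}\label{complement section}
The last theorem rests on the fact that a nonempty set which is not connected in $G$ is connected in $\overline G$.

\begin{proof}[Proof of Theorem \ref{complement}]
We may assume that $n\geq 2$. For $p\in\cP(K_n)$, let $\varphi(p)\in[0,1]$ be the total weight which $p$ places on sets that are connected in $G$. This function is continuous. Define three invariant open subsets of $Y(K_n)\cong S^{n-2}$ by
\begin{align*}
X_1&=\{(p,q):\varphi(p)>0\text{ and }\varphi(q)>0\},\\
X_2&=\{(p,q):\varphi(p)<1\text{ and }\varphi(q)<1\},\\
X_3&=\{(p,q):\varphi(p)\neq\varphi(q)\}.
\end{align*}
They cover $Y(K_n)$.

On $X_1$, discard from $p$ and $q$ the sets which are not connected in $G$, and renormalize the weights. The tops can only shrink, so this is an equivariant map $X_1\to Y(G)$. On $X_2$, discarding instead the sets which are connected in $G$ gives an equivariant map $X_2\to Y(\overline G)$. On $X_3$, the sign of $\varphi(p)-\varphi(q)$ is an equivariant map to $S^0$. By H1, H3, and Lemma \ref{height},
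\[
n-2\leq h(X_1)+h(X_2)+h(X_3)+2\leq(\sigma(G)-1)+(\sigma(\overline G)-1)+2.\qedhere
\]
\end{proof}

Equality holds for every complete graph with one edge deleted, once $n\geq 3$, if we count only up to an additive error of one, and it holds exactly for the path on four vertices. For $n=9$ the theorem says that $G$ or $\overline G$ is nonplanar, which is the theorem of Battle, Harary, and Kodama \cite{BHK}. For $n=11$ it says that $G$ or $\overline G$ is not linklessly embeddable, which was previously obtained by a computer search \cite{ONPP}.

\end{document}
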